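\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gon}{\operatorname{gon}}

\begin{document}

\title[Rational curves on blowing-ups]{Irreducibility of spaces of rational curves on blowing-ups of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{rational curves, moduli spaces, Severi varieties, blowing-ups}

\maketitle

\section{Introduction}

For a smooth complex projective variety $Y$ and a class $\beta\in H_2(Y,\ZZ)$, the morphisms $\PP^1\to Y$ of class $\beta$ form a scheme $\Mor_\beta(\PP^1,Y)$. Kim, Lee and Oh \cite{KLO} gave a numerical criterion for irreducibility when $Y$ is a successive blowing-up of a product of projective spaces. We sharpen their criterion for arbitrary centers. For any number of general points in the plane, we replace it by one which is optimal up to an absolute additive constant.

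We use the following notation. Let $X=X_0=\prod_k\PP^{n_k}$, and let $X_i\to X_{i-1}$, $i=1,\dots,r$, be the blowing-up along a smooth irreducible center $Z_i$ of codimension at least two. On $X_r$ we have the pull-backs $H_k$ of the hyperplane classes, and the total and strict transforms $E_i^t$, $E_i^s$ of the exceptional divisors. Put $e_i=\beta\cdot E_i^s$. The superscript $\sharp$ selects the morphisms whose image lies in no exceptional divisor, and the superscript ``bir'' selects those birational onto their image.

\bigskip

\noindent{\bf Main Theorem.} {\it
\begin{enumerate}
\item If $\beta\cdot(H_k-\sum_iE_i^t)\ge-1$ for all $k$, then $\Mor_\beta(\PP^1,X_r)^\sharp$ is either empty, or smooth and irreducible of the expected dimension. This fails with $-2$ in place of $-1$.

\item In {\rm(1)}, the space, if nonempty, is stably birational to $\prod_i\Sym^{e_i}Z_i$. It consists of free morphisms if the inequalities hold with $0$ in place of $-1$.

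\item Let $X_r$ be the blowing-up of $\PP^2$ at any number $r$ of general points, and let $\beta=dH-\sum m_iE_i$. Assume that
\[ \sum_{i=1}^r m_i\le 3d-37. \]
Then $\Mor_\beta(\PP^1,X_r)^{\rm bir}$ is either empty, or irreducible of the expected dimension. The same holds for the whole of $\Mor_\beta(\PP^1,X_r)$, unless $\beta$ is a multiple of a class of anticanonical degree $1$ or $2$.
\end{enumerate}}

\bigskip

The Main Theorem of \cite{KLO} assumes $\beta\cdot E_i^t\ge0$ and $\beta\cdot(H_k-\sum(\mu_i+1)E_i^t)\ge0$, where $\mu_i$ counts the $j<i$ with $E_j^t\supset E_i^t$. It gives irreducibility, and rational connectedness when all $Z_i$ are rationally connected. Both conclusions are contained in (1) and (2). We do not revisit its third part, which concerns morphisms into exceptional divisors.

Our principal result is (3). In that situation \cite{KLO} requires $\sum m_i\le d$, whereas rational curves can exist only if $\sum m_i\le3d-1$. The twelve nodal cubics through eight points show that irreducibility fails for $\sum m_i=3d-1$. The best conceivable statement therefore has $2$ in place of $37$. We do not settle the anticanonical degrees from $2$ to $36$.

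\medskip

The closest earlier result to (3) is that of Testa \cite{Te}, who treated all classes for $r\le8$. For arbitrary $r$, Greuel, Lossen and Shustin \cite{GLS} proved irreducibility of Severi varieties when the number of nodes is small compared with $d^2$. Greer, Helfer and Sheridan \cite{GrHS} studied rational curves on rational elliptic surfaces, where they expect irreducibility to fail. In ranges like that of (1), Ran \cite{Ran} studied rational curves incident to one subvariety, and Das and Tosteson \cite{DT} computed stable homology for blowing-ups at points.

\medskip

Parts (1) and (2) are proved in section 2, by refining the jet fibration of \cite{KLO}. Sections 3 and 4 prove (3). There the points are placed on a smooth cubic, and the key idea is to smooth one node. The resulting family of genus one curves determines the rational family, because the fiber of its $j$-invariant over $\infty$ is connected. Unlike rational curves, genus one curves can degenerate so as to contain the cubic. This lets us shrink one part of a broken curve until Testa's theorem applies to it.

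Several ingredients have precedents. The specialization to a cubic is used in \cite{dF}, and splitting off a fixed curve is the method of \cite{Ha,CH}. The limit $j\to\infty$ appears in \cite{Pa}, and connectedness is used to compare Severi varieties of different genera in \cite{BL}. We work over $\mathbb C$ and freely use deformation theory as in \cite[II]{Ko} and \cite[3.B]{HM}.

\section{Blowing-ups along arbitrary centers}

\subsection{Set-up}
Let $\pi:Y=X_r\to X$ be the composite, $n=\dim X$, $E=\sum E_i^t$ and $M=\Mor_\beta(\PP^1,Y)^\sharp$. Assume the inequalities in (1). For a single blowing-up $(t,{\bf x},{\bf y})\mapsto(t,t{\bf x},{\bf y})$, the coordinate vector fields multiplied by $t$ lift to
\[ t\partial_t-\sum x_i\partial_{x_i},\qquad \partial_{\bf x},\qquad t\partial_{\bf y} \]
(see \cite[Lemma 1]{KLO}). These are tangent to $t=0$. By induction, $\cE=\pi^*T_X(-E)$ is a subsheaf of $T_Y$ whose sections are tangent to every $E_i^s$.

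\begin{Lemma}\label{transversal}
The space $M$ is smooth of the expected dimension. A general member of any component meets $\operatorname{Supp}E$ transversally, at smooth points.
\end{Lemma}

\begin{proof}
For $f\in M$ the Euler sequence gives $H^1(f^*\cE)=0$. The quotient $Q_f=f^*T_Y/f^*\cE$ is torsion. Hence $H^1(f^*T_Y)=0$, and $H^0(f^*T_Y)\to Q_f$ is onto. Stratify $\operatorname{Supp}E$ by iterated singular loci. Sections of $\cE$ are tangent to the strata, so the evaluation $\PP^1\times M\to Y$ is transversal to each stratum. Now apply generic smoothness.
\end{proof}

\subsection{Jet spaces and a proof of (1) and (2)}
Let $N_i$ and $c_i$ be the multiplicities of $E_i^s$ in $E$ and in $K_{Y/X}$. Fix a large $\ell$. Let $A_i$ be the irreducible variety of arcs in $Y$, modulo $t^\ell$, which start transversally to $E_i^s$ at a smooth point of $\operatorname{Supp}E$. Let $\Gamma_i$ be the closure of its image among the arcs in $X$ modulo $t^{N_i}$. At an arc $\alpha$, the image of the differential of $A_i\to\Gamma_i$ is a hyperplane in $\alpha^*T_Y/\alpha^*\cE$. So $\dim\Gamma_i=nN_i-c_i-1$.

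Record the points of $f^{-1}(E)$ and the jets of $\pi\circ f$ there. By Lemma \ref{transversal}, this defines on a dense open subset of $M$ a morphism
\[ \tau:M\dashrightarrow B=\prod_i\Sym^{e_i}(\mathbb A^1\times\Gamma_i), \]
and $\dim B=\operatorname{length}Q_f$. A fiber of $\tau$ lies in the space of morphisms to $X$ with prescribed restriction to a divisor of degree $\beta\cdot E$. That space is open in a product of linear spaces, and has dimension $h^0(f^*\cE)=\dim M-\dim B$. Thus every component of $M$ dominates $B$, with general fiber dense in that space. It follows that $M$ is irreducible and stably birational to $B$.

By \cite[Lemma 3.4]{DL}, $A_i$ is a piecewise trivial $\mathbb A^{c_i}$-bundle over its image among the arcs in $X$ modulo $t^\ell$. This image has dimension $n\ell-1-c_i$, so it is dense in the preimage of $\Gamma_i$, which is an affine bundle over $\Gamma_i$. Hence $\Gamma_i$, $A_i$, $E_i^s$ and $Z_i$ are stably birational. Symmetric powers preserve this relation, since $\Sym^e(V\times\mathbb A^1)$ is birational to $\Sym^eV\times\mathbb A^e$. Finally, if the inequalities hold with $0$, then $f^*\cE$ is nef, and so is $f^*T_Y$. With the next example, this proves (1) and (2). \hfill$\Box$

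\begin{Example}
Blow up $\PP^3$ along a smooth curve of type $(3,3)$ on a smooth quadric. Take $\beta\cdot H=1$ and $\beta\cdot E=3$. The trisecant lines are the lines of the two rulings, so $M$ has two components, while $\beta\cdot(H-E)=-2$.
\end{Example}

\section{Curves on an anticanonical surface}

\subsection{Set-up}
Let $D$ be a very general plane cubic, and let $S$ be the blowing-up of the plane at $r$ very general points of $D$. Write $D$ also for the strict transform, and put $k(\gamma)=-K_S\cdot\gamma=D\cdot\gamma$. The restriction $\rho:\Pic S\to\Pic D$ is injective. Hence $k\ge1$ on every integral curve other than $D$. Cremona transformations, and blowing-ups at further very general points of $D$, give surfaces of the same kind. We write $\deg$ for the degree with respect to a fixed ample class.

For $g=0,1$, a {\em family of genus $g$} is the closure, in a complete linear system, of a component of the locus of integral curves of geometric genus $g$ other than $D$. One letter denotes the family, its class, and the corresponding component of the space of stable maps. The dimension is $k-1+g$, and if it is positive then the general member is immersed. (For $g=k=1$, use the base point on $D$.) Families have genus zero unless we say otherwise.

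A family $W$ is {\em rigid}, {\em free} or {\em very free} according as $k=1$, $k\ge2$ or $k\ge3$. It is {\em singular} if $p_a(W)>0$, and a {\em ruling} if $k=2$ and $p_a=0$. Since $W^2=k-2+2p_a$, every family other than a $(-1)$-curve or a ruling is nef and big. Let $\gon W$ be the minimum of $W\cdot F$ over all rulings $F$. If $W\cdot F=1$, we call $W$ a {\em section} of $F$; it is then a complete linear system. Four facts will be used throughout.

\medskip

(F1) Let $k\ge3$. Consider the images of genus $g$ stable maps which do not contain $D$ and are reducible or nonreduced. Adding up the dimensions for their components shows that they form a set of dimension at most $k-2+g$. A component of that dimension consists of all unions of members of two families $U,U'$ whose genera add up to $g$. When $W$ contains all such unions, we write $W\succ U\cup U'$ and call this a {\em breaking}.

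(F2) Suppose that $W$ contains a stable map with a separating node and no contracted component, whose image is reduced and does not contain $D$. Retaining the node is one equation. So (F1) gives a breaking $W\succ U\cup U'$ in which $U$ and $U'$ contain the two sides.

(F3) An unramified stable map $f$ has normal bundle $\omega\otimes f^*K_S^{-1}$, so it is unobstructed if $H^0(f^*K_S)=0$. This holds if the image does not contain $D$. It also holds if the domain is $D$ with at least $\max(1,r-8)$ rational trees attached.

(F4) A rational curve cannot move while its points on $D$ stay fixed. Otherwise the $2$-form with a simple pole along $D$ would pull back to a nonzero holomorphic $2$-form on the product of $\PP^1$ and a disc.

\subsection{Some elementary facts}

\begin{Lemma}\label{orth}
Let $\Sigma$ be a smooth projective surface fibered in rational curves, and let $\phi:\Sigma\to S$ be generically finite. Let $P,Q\in\Pic S\otimes\mathbb Q$ have degree zero on the general fiber. Suppose that on each fiber one of $P,Q$ has degree zero on all components. Then $P\cdot Q=0$.
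\end{Lemma}

\begin{proof}
We have $\phi^*P\equiv\sum P_b$, with $P_b$ supported on the fiber over $b$. If $P$ has degree zero on the components of this fiber, then $P_b$ is a multiple of the fiber by Zariski's lemma. In either case $P_b\cdot\phi^*Q=0$.
\end{proof}

\begin{Lemma}\label{fibers}
Let $U$ be very free. Its members with a marked point over a given general point of $S$ form an irreducible variety. If $k(U)\ge4$, the same holds for two points.
\end{Lemma}

\begin{proof}
Let $\phi:S'\to S$ be the finite part of the Stein factorization of the evaluation map from the normalized universal curve. Evaluation is smooth along free curves. So a general member lifts to the \'etale locus of $\phi$, where it has positive square. Hence the components $R_i$ of the ramification divisor $R$ have negative definite intersection matrix.

A general one-parameter subfamily covers $S'$, and its general member misses $R_i$. So $R_i$ lies in a member and is rational, which gives $\phi^*K_S\cdot R_i\le-1$. If $R\ne0$, then $R\cdot R_i<0$ for some $i$, and thus $K_{S'}\cdot R_i<-1$. On the minimal resolution we get a curve of negative square and canonical degree less than $-1$, contrary to adjunction. So $\phi$ is \'etale, and hence an isomorphism.

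This argument used only that $k\ge1$ on rational curves. The blowing-up of $S$ at a very general point has this property, as one sees by specializing the point into $D$. Applying the argument there gives the second statement.
\end{proof}

\subsection{Sums of families}
Let $U$ be very free, and let $V$ be a family of genus $0$ or $1$ and of positive dimension. By Lemma \ref{fibers} and (F3), the gluings of general members of $V$ and $U$ form an irreducible set of unobstructed maps. So there is exactly one family $V+U$ with $V+U\succ V\cup U$. Since evaluation is smooth along free curves, $V+U$ contains every map obtained by attaching a free rational member of one of the two families to any stable map in the other.

By (F2), the sum of very free families is therefore associative. For the same reason, sums of genus zero obey the following {\em transfer rule}:
\begin{equation}\tag{T}
\begin{gathered}
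\text{if } W=V+U,\quad V\succ V'\cup V'',\quad V''\cdot U>0,\\
\text{then } W\succ V'\cup U^* \text{ for some } U^*\succ V''\cup U.
\end{gathered}
\end{equation}
Here either of $U,V$ may be the very free one, and $V',V''$ are not the same rigid curve.

\begin{Lemma}\label{break}
\begin{enumerate}
\item A family with $k\ge4$ has a breaking into two free families.
\item A family with $k\ge7$ and $\gon\ge2$ is a sum of two very free families.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) This is Mori's argument. The members through $k-2$ very general points form a complete curve, whose reducible members are general points of breakings. Suppose that each has a rigid component. That component misses the chosen points, so contracting it gives a $\PP^1$-bundle with two disjoint sections of negative square. This is impossible.

(2) By (1) we may assume $W=U_1+U_2$ with $k(U_2)=2$, and $U_1=U_3+U_4$ with $k(U_3)\ge3$. If $U_4\cdot U_2>0$, apply (T). Otherwise $U_2=U_4$ is a ruling $F$, and $a=U_3\cdot F\ge2$. The members of $U_3$ are then covers of degree $a$ of the base of $F$. Their branch points move, because $U_3$ is free. Maps $\PP^1\to\PP^1$ of degree $a$, modulo reparametrization, form an affine variety. So the covers degenerate along a general complete curve in $U_3$. This gives $U_3\succ C_1\cup C_2$ with both $C_i\cdot F>0$. By (T), we can join one copy of $F$ to each $C_i$.
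\end{proof}

Rigid curves are not assumed to be immersed, so the next lemma needs some care.

\begin{Lemma}\label{unique}
\begin{enumerate}
\item Let $U_1,U_2$ be free families, both meeting a rigid curve $C$. Exactly one family contains the curves $U_1\cup C\cup U_2$.
\item Distinct families in one class with $k\ge8$ meet in codimension at least two.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take general members of the $U_i$. A family $P$ containing their union with $C$ contains a stable map with these three components. One of the free ones, say $U_2$, is an end. By (F2), $P=V+U_2$ with $V\succ U_1\cup C$. So $P$ contains chains $U_1-C-U_2$ whose second node is any point of $C\cap U_2$. Repeating the argument with the end $U_1$ shows that $P$ contains all such chains.

Near a chain, the space of stable maps has the expected dimension, so it is a local complete intersection. Its points of codimension at most one are free curves or unions of two free curves, and these are smooth points. Hence the space is normal at the chain, and exactly one family passes through it.

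(2) An integral curve which moves is free, so it lies in only one family. By (F1), it remains to see that a breaking determines the family. This is known if both parts are free. So let $P\succ W\cup C$ with $C$ rigid and $k(W)\ge7$. If $C$ is a $(-1)$-curve and $W\cdot C=1$, the gluing is unique and unobstructed. In the other cases it suffices, by (1), to break $W$ into two free families which meet $C$.

If $C$ is singular, any breaking from Lemma \ref{break}(1) will do. Let $C$ be a $(-1)$-curve with $W\cdot C\ge2$. If $W$ is a section of $F$, then $F\cdot C>0$ and $W-2F$ is nef, so we use $F$ and $W-F$. Otherwise $W=U_1+U_2$ with both terms very free. Suppose that $U_2\cdot C=0$. The members of $U_2$ through a point of $C$ give $U_2\succ C\cup U_2'$. Transfer $C$ to $U_1$. The two new parts have intersection numbers $1$ and $W\cdot C-1$ with $C$.
\end{proof}

\subsection{Families of genus one}

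\begin{Lemma}\label{genusone}
Let $G$ be a family of genus one, and let $U$ be very free.
\begin{enumerate}
\item $G+U$ contains a family of genus zero.
\item If $G$ contains a family $V$ which is very free or is a nodal rigid curve, then $G+U$ contains every family $P\succ V\cup U$.
\item If $k(G)\ge8$, then $G$ contains at most one family of genus zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A general member $f:Z\to S$ of $G$ has $h^1(f^*T_S)\le1$. Attach to its graph in $Z\times S$ a member of $U$ in a general direction. As in \cite{GHS}, this kills the obstruction, so the resulting comb moves in dimension exactly $k=k(G+U)$. If $j$ were constant on $G+U$, translations of $Z$ would give dimension $k+1$. So $j$ is not constant. The limit of its fibers as $j\to\infty$ is a $(k-1)$-dimensional set of unions of rational curves. By (F1), it is a union of families of genus zero.

(2) A general member of $V$ is immersed, with pairwise transversal branches. A contracted subcurve of genus one, attached at a single point where the map is an immersion, cannot be smoothed. So the stable limit from $G$ is the normalization with two points identified. Attach $U$ at a point used by $P$. The resulting map lies in $G+U$ and is unobstructed. The crossing at the two identified points persists in a general member of $P$, so $P\subset G+U$.

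(3) Let $W\subset G$ be a family of genus zero. It is singular, so $\gon W\ge2$. Write $W=U_1+U_2$ with $k(U_1)\ge3$ and $k(U_2)\ge4$.

We first show that $G$ contains the maps obtained by gluing general members of $U_1$ and $U_2$ at two points. These form an irreducible set of unobstructed maps, by Lemma \ref{fibers}, so it is enough to find one. Specialize a member of $W$, with its two identified points, to a general gluing of $U_1$ and $U_2$. If the two points land on different components, we are done. Suppose they land on one component, say $U_1$. They map to a crossing which moves over an open subset of $S$, since $U_1$ is very free. Move the attaching point of $U_2$ to this crossing. We obtain a map in $G$ with a contracted component joining three branches. Such maps depend on $k-3$ parameters, while retaining the two nodes on $U_1$ leaves at least $k-2$. So the third node can be smoothed, and this gives the desired map.

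Now let the two members become simply tangent at a general point. We get a map $f$ from a tacnodal curve $Z$ of arithmetic genus one. We have $H^1(f^*T_S)=0$, since both components are very free. So the space of maps is smooth over the deformation space of $Z$, and the nearby smooth curves belong to $G$. The curve $Z$ deforms to a cuspidal cubic, at which $G$ is smooth over the family $y^2=x^3+ax+b$. The exceptional curve of the blowing-up of the $(a,b)$-plane with weights $(2,3)$ maps isomorphically to the $j$-line. So the Stein factorization of $j$ has a section, and the general fiber of $j$ on $G$ is irreducible.

A limit of irreducible projective varieties is connected in codimension one, as one sees by cutting down to curves. The limit as $j\to\infty$ is the union of the families of genus zero in $G$. By Lemma \ref{unique}(2), there is only one.
\end{proof}

\section{General points case}

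Let $r\ge9$. The $(-1)$-curves orthogonal to a very free family $A$ are disjoint, and we denote their set by $J_A$. Call $A$ {\em del Pezzo} if $|J_A|\ge r-8$.

\subsection{Curves containing the cubic}

\begin{Proposition}\label{shrink}
Let $A,U$ be very free with $A$ not del Pezzo, and let $C$ be a singular rigid curve. There is a family $G$ of genus one which contains a family $V\succ C\cup U$ and has a breaking $G\succ C'\cup G'$ such that $C'$ has genus zero, $G'$ has genus one, and
\[ A\cdot C'>0,\qquad \deg C'<\deg C. \]
\end{Proposition}

\begin{proof}
{\em Step 1: the family $G$.} The normalization of $C$ factors through a nodal or cuspidal curve of arithmetic genus one. Attach a general member of $U$. The deformations of this map, with varying domain, have dimension at least $k=k(U)+1\ge4$. Retaining the attaching node is one equation, and so is retaining a singular point near the other singularity. By (F1), a component of the deformation space is a family $G$ of genus one which contains some $V\succ C\cup U$. Likewise $G=B+U$ for a family $B$ of genus one in the class of $C$. Assume that $G$ has no breaking as required.

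\smallskip

{\em Step 2: special points.} A general member of $G$ meets $D$ in $k$ distinct points. Mark them $x_1,\dots,x_k$, and let $\cG$ be the normalization of the closure of these maps in the space of marked stable maps. The images $z_i$ of the markings give a point of
\[ \Lambda=\Big\{(z_i)\in D^k:\ \sum z_i=\rho(G)\Big\}\cong D^{k-1}. \]

Call a point of $\cG$ {\em special} if its image contains $D$. Its domain then consists of an \'etale cover of $D$, the {\em core}, with rational trees attached. The {\em root} of a tree is the image in $D$ of its attaching point. Every connected component of the preimage of $D$, except the one containing the core, is contracted. It carries as many markings as its intersection number with $D$. So the nonconstant components $T$ of a tree with root $z$ satisfy
\begin{equation}\tag{$*$}
w_Tz+\sum_{i\in I_T}z_i=\rho(T),
\end{equation}
where the $I_T$ are disjoint sets of markings of the tree, and the $w_T\ge0$ are not all zero. By $(*)$ and (F4), the special points over a given point of $\Lambda$ have only finitely many images in $|G|$.

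Let $\cG\to\cG^\flat$ be the Stein factorization of $\cG\to|G|\times\Lambda$. Call a prime divisor of $\cG$ {\em essential} if it is not contracted in $\cG^\flat$, and {\em special} if moreover its points are special. A special divisor dominates $\Lambda$. At its general point, $(*)$ shows that a tree carrying some but not all markings is irreducible with $w>0$, and that unmarked trees have fixed roots.

Call the marked trees and the markings on the core the {\em sites}. When there are at least two, their positions in $D$ are subject to just one linear relation. In it a marking has coefficient $1$ and a tree has coefficient $-w$. If the difference of two points of the core is not constant on the special divisor, they come together over a divisor of $\Lambda$.

\smallskip

{\em Step 3: producing divisors.} Let $p$ be a special point, and let $\Phi$ be the fiber of $\cG\to\cG^\flat$ through it. Let $T$ be a nonconstant component of a tree of $p$, and let $x_a$ be a marking on that tree. A {\em tail} is a subcurve of genus zero cut off by one node. We claim the following.
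\begin{enumerate}
\item[(a)] Some essential divisor meets $\Phi$, and its general member has a tail whose limit contains $T$ and $x_a$.
\item[(b)] Suppose that the tree has reduced image, that $T$ carries a marking $x_b$, and that $x_a$ and the core retract to the same point of $T$. Then some essential divisor meets $\Phi$, and its general member has a tail whose limit contains $T$ but not $x_a$.
\end{enumerate}
To see this, add a marking $y$ over a curve transversal to the image of $T$ at a general point. This replaces $\cG$ by a generically finite cover. Along the connected set $\Phi$, the image curve and the images of the markings are fixed. The core, the images of the trees, and the retractions of trees and markings to the core have finitely many possible values, so they are constant. If the tree has reduced image, the same holds for retractions to $T$.

Thus in (a) the map to $\overline M_{1,2}$ given by $x_a,y$ is constant on $\Phi$. In (b) so is the map to $\overline M_{1,3}$ given by $x_a,x_b,y$. These maps therefore factor through $\cG^\flat$ near $\Phi$. Pull back the boundary divisor whose tail carries exactly $x_a,y$, respectively $x_b,y$. This proves the claim.

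If the divisor obtained is not special, (F1) shows that it is a breaking $G\succ C'\cup G'$. Here $C'$ is the tail, and it carries exactly $k(C')$ markings. If the divisor is special, each of its trees specializes into a tree of $p$, and the other irreducible marked trees of $p$ keep their classes and markings.

\smallskip

{\em Step 4: a good tree.} A {\em good tree} is a tree of the general member of a special divisor which has one or two markings and degree less than $\deg C$. It moves, so it meets $A$. We show that one exists.

All members of $B$ pass through the point $\rho(C)$. A member through a second point of $D$ therefore contains $D$, say $n$ times. One of its trees meets $A$. Otherwise $C\equiv nD+\sum_{E\in J_A}a_EE$, with $a_E\le n$ because $C$ is nef, and then
\[ 1=k(C)\le n(9-r+|J_A|)\le0. \]
Attach a general member of $U$ to the core. This gives a special point $p_0$, a limit of general gluings of $B$ and $U$. Let $x_1$ be the marking coming from $B$, and $x_2$ the marking of $U$ which has reached the attaching point.

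Near the fiber through $p_0$, the condition of passing through a general point of $D$ cuts out the special points. So a special divisor meets this fiber. On it, the tree of class $U$ has $w>0$, and hence $x_2$ lies on the core. If $x_1$ lies on a tree, that tree is good. Otherwise bring $x_2$ to an unmarked tree which meets $A$. The two remaining sites still move, so they stay away. Apply (a) to a component meeting $A$. By our assumption the resulting divisor is special, and it has a good tree.

Choose a good tree $\tau$ of least degree, and among these one with the most markings.

\smallskip

{\em Step 5: $\tau$ cannot have two markings.} Suppose that it carries $x_a,x_b$. Take a complete curve in the special divisor along which $z_a$ moves and the $z_i$, $i\ne a,b$, are fixed and very general. All sites are stationary along it, and the root $z$ of $\tau$ is very general.

The lattice $J_A^\perp$ has rank at least ten, so it contains a class $P$ with $P\cdot\tau=0$ and $P^2\ne0$. By Lemma \ref{orth}, some limit of $\tau$ has a component of nonzero $P$-degree. By $(*)$, each nonconstant component involves $z_a$ or $z_b$. So there are exactly two such components $T,T'$. They are not proportional, and neither lies in $J_A$. The points $z,z_a,z_b$ are distinct, again by $(*)$ and the injectivity of $\rho$. Hence the tree has reduced image, with one marking on each of $T,T'$.

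One of the two, say $T$, does not separate the other from the core. Then (b) gives a tail of class $T$. This is either a breaking as required or a smaller good tree, and both are excluded.

\smallskip

{\em Step 6: $\tau$ cannot have one marking.} We first arrange, without changing $\tau$, that some marking lies on the core. Suppose that none does. If the other $k-1\ge3$ markings lie on distinct trees, bring two of these together and apply (a). The new tail has fewer markings than its anticanonical degree, so the new divisor is special. Thus we may assume that a tree $\sigma\ne\tau$ carries at least two markings $x_a,x_b$.

Fix the other $z_i$ as in Step 5. Blow up the fixed points of $\sigma\cap D$, repeatedly at the root, until the strict transforms of $\sigma$ and $D$ meet only at $z_a,z_b$. On the new surface $\sigma$ has anticanonical degree two and moves, so the evaluation map is \'etale along it. Hence its intersection with the last exceptional curve over the root moves, and in some limit reaches $D$. In that limit one of the two markings, say $x_a$, lies on a contracted component at the root. By $(*)$ the tree still has one nonconstant component, which is birational onto its image and carries $x_b$. Apply (b). The tail again has too few markings to come from a breaking. So we get a special divisor with $x_a$ on the core.

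Now bring a marking on the core to $\tau$. Their common position $z$ still moves, and no other site lies there. This is clear if there are at least two other sites. If there is only one, it is a tree with root $z'$, since $k\ge4$. Then $(1-w)z-w'z'$ is constant and $1-w-w'\ne0$, so $z\ne z'$ in general. Thus (a) gives either a breaking as required or a good tree of class $\tau$ with two markings. This contradiction completes the proof.
\end{proof}

\subsection{A consequence}
We need two more lemmas.

\begin{Lemma}\label{singular}
Let $A$ be very free and not del Pezzo, and let $U$ be free and singular. Then $U\succ U'\cup U''$ with $A\cdot U'>0$ and $U''$ singular.
\end{Lemma}

\begin{proof}
Blow up $k(U)-2$ of the points where a very general member meets $D$. The pull-back of $A$ is still not del Pezzo. By (F2), we are reduced to the case $k(U)=2$. Put $b=U^2>0$.

The class $K_S$ is not in the span of $U$ and $J_A$. Indeed, suppose that $-K_S=xU+\sum_{E\in J_A}y_EE$. Intersecting with $A$ gives $x>0$, and intersecting with $E$ gives $y_E\ge-1$. Intersecting with $D$ gives $9-r>-|J_A|$, a contradiction.

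Choose $Q$ orthogonal to $U$ and $J_A$ with $Q\cdot K_S\ne0$, and put $P=2U+bK_S$. Then $P\cdot U=0$ and $P\cdot Q\ne0$. By Lemma \ref{orth}, some member $C_1\cup C_2$ of $U$ has $P\cdot C_i\ne0$ and $Q\cdot C_i\ne0$. The second condition shows that both curves meet $A$. Since $P\cdot C_1=C_1^2-C_2^2$, they are not both $(-1)$-curves, so one is singular.
\end{proof}

For very free families, the Hodge index theorem gives
\[ p_a(U+U')\ge p_a(U)+p_a(U')+\sqrt{(k(U)-2)(k(U')-2)}-1. \]
So their sum is singular if one of them has $k\ge4$. In particular, a sum of three is singular. Also, a sum of $t$ very free families has $\gon\ge t$.

\begin{Lemma}\label{sections}
Let $W=\sigma_1+\dots+\sigma_t$ be a sum of very free sections of a ruling $F$, with $k(W)>4t$. Then $W$ is the only such sum in its class. If $t=3$, the terms can be chosen so that $\sigma_1+\sigma_2$ is singular and del Pezzo.
\end{Lemma}

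\begin{proof}
Some term has $k\ge5$, so it can give up a copy of $F$ and remain very free. By (T), this copy can be given to any term. It can also be split into the two components of a singular fiber, and these given to two terms which meet them. The two terms then exchange the components which they meet.

A section is determined by $k$ and by the components which it meets. So these moves connect any two decompositions of the class. If $t=3$, we can make $\sigma_1$ and $\sigma_2$ meet the same component of each of the $r-1$ singular fibers, and then make $k(\sigma_3)\le4$. This gives the last statement.
\end{proof}

A {\em summand} of $W$ is a very free family $V$ such that $W=V+W'$ with $W'$ very free.

\begin{Proposition}\label{summand}
If $k(W)\ge37$ and $\gon W\ge3$, then $W$ has a singular del Pezzo summand.
\end{Proposition}

\begin{proof}
Suppose not. Let $V$ be $W$ or a summand with $\gon V\ge3$. Write it as a sum of as many very free families as possible. We claim that each term has $k\le6$. By Lemma \ref{break}, a term with $k\ge7$ is a section of a ruling $F$. Then every term is a section of $F$, since any other could be given two copies of $F$ and split further. There are at least three terms, so Lemma \ref{sections} gives a singular del Pezzo summand. This proves the claim.

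Taking a partial sum with $25\le k\le30$, we find a decomposition
\[ W=V+W',\qquad k(V)\ge25,\quad \gon V\ge3,\quad \gon W'\ge2, \]
with $W'$ very free. Choose one with $\deg V$ least. Then $k(V)\le30$, since otherwise a term of $V$ could be moved to $W'$. So $k(W')\ge7$, and $W'=U+U'$ with both terms very free.

The family $V$ has at least five terms, and at least nine if all have $k=3$. Hence $V=A+V_0$ with both parts singular and $\gon A\ge3$. Apply Lemma \ref{singular} repeatedly to $V_0$, each time transferring to $A$ the part which meets it. Throughout, $A$ remains singular with $\gon A\ge3$. By (T) it remains a summand of $W$, so it is not del Pezzo. We end with $V\succ A\cup C$, where $C$ is singular and rigid.

Proposition \ref{shrink} gives $G\succ C'\cup G'$, where $G$ contains some $V_1\succ C\cup U$. By Lemma \ref{unique}(1), $V_1+A=V+U$. So $\widehat G=(G+A)+U'$ contains $W$, by Lemma \ref{genusone}(2). It also contains a chain $A-C'-G'-U'$. Retaining the middle node gives
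\[ \widehat G=(G'+U')+V',\qquad V'\succ A\cup C'. \]
By Lemma \ref{genusone}(1), $G'+U'$ contains a family $W''$ of genus zero. Parts (2) and (3) of that lemma give $W=V'+W''$. Here $k(V')\ge k(V)$ and $\gon V'\ge3$. Also $\gon W''\ge2$, since $W''$ is singular. But $\deg V'<\deg V$, a contradiction.
\end{proof}

\subsection{Reflections}
The simple roots are $H-E_1-E_2-E_3$ and the $E_i-E_{i+1}$. A class is {\em dominant} if it is nonnegative on them. Successive reflections in simple roots on which it is negative carry a nef class to the unique dominant class in its Weyl orbit. Any two presentations of $S$ as a blowing-up of the plane differ by the Weyl group \cite{Na}. So the dominant form of a del Pezzo class is pulled back from the blowing-up $S_8$ at the first eight points.

\begin{Lemma}\label{reflect}
Let $W$ be dominant, with a summand $V$. Then $W$ has a summand whose class is the dominant form of $V$.
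\end{Lemma}

\begin{proof}
Write $W=V+W'$, and let $R$ be a simple root with $V\cdot R=-j<0$. Then $W'\cdot R\ge j$. It suffices to find a summand of class $V-jR$. We use the degeneration of \cite{AB}. After a change of presentation, $R=E_1-E_2$. Let the second point tend to the first along $D$. On the limit surface, $R$ is a $(-2)$-curve, and it is the only rational curve with $k\le0$.

By the count in (F1), a general limit of members of $V$ is a free immersed curve $V_0$, transversal to $R$ at general points, with trees mapping to $R$. At a tree of degree $e$, the local intersection number of the nearby curves with $E_1$ is $1-e$. So every tree is a single copy of $R$. Thus $V\cdot R$ is the number of points of $V_0\cap R$ without a copy, minus the number with one. The same holds for $W'$. So $V_0$ has at least $j$ copies, and $W'_0$ has at least $j$ points without one.

Attach $W_0'$, at such a point, to a copy of $R$ on $V_0$. The resulting map is a limit of members of $W$. By (F3) it is unobstructed, and so are its two sides at either node of that copy. Cutting at the node on $V_0$ and deforming the two sides writes $W$ as a sum in the classes $V-R$ and $W'+R$. Do this $j$ times.
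\end{proof}

\subsection{A proof of (3) of the Main Theorem}
We use the following result.

\begin{Theorem}[Testa \cite{Te}]\label{testa}
On the blowing-up of the plane at $r\le8$ general points, each class contains at most one family of rational curves, except for the anticanonical class when $r=8$.
\end{Theorem}

We first show that on $S$ a class $\beta=dH-\sum m_iE_i$ with $k(\beta)\ge37$ contains at most one family $W$. We use induction on $d$, and may assume that $\beta$ is dominant. If $r\le8$ or $m_9=0$, apply Theorem \ref{testa}. If $\gon\beta=1$, then $W=|\beta|$. If $\gon\beta=2$, apply Lemmas \ref{break} and \ref{sections}. In the remaining case, Proposition \ref{summand} and Lemma \ref{reflect} give $W=V+W'$ with $V$ singular and pulled back from $S_8$. Put $Q_s=3H-E_1-\dots-E_s$.

As long as $k(V)\ge2$, we can transfer a part of $V$ to $W'$ and keep $V$ singular.
\begin{itemize}
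\item Suppose that $V\cdot E=0$ for a $(-1)$-curve $E$ of $S_8$. Then $V\succ(V-E)\cup E$, and $W'\cdot E=\beta\cdot E\ge m_8>0$. Transfer $E$.
\item Otherwise the adjoint class $V-Q_8$ is effective, nonzero and nef. Up to the Weyl group of $S_8$, it is a sum of classes $H$, $H-E_1$, $2H-E_1-E_2$, $Q_3,\dots,Q_8$, each of which contains a family. Let $P$ be one of the terms. Smoothing the others onto a cubic in $|Q_8|$ gives a singular family $V'$ of class $V-P$. By Theorem \ref{testa}, $V\succ V'\cup P$. Transfer $P$. (Whenever two rational cubics in $|Q_8|$ are glued, we take distinct ones.)
\end{itemize}
We end with $W\succ C\cup W'$, where $C$ is a nodal member of the pencil $|Q_8|$.

By Lemma \ref{genusone}, $W$ is the only family of genus zero in $G=|Q_8|+W'$. The pencil contains $D+E_9+\dots+E_r$, and $W'\cdot E_9=m_9>0$. Attach a general member of $W'$ to $E_9$. This map lies in $G$ and is unobstructed by (F3). Smooth the node between $W'$ and $E_9$. We find in $G$ an unobstructed map which consists of $D$, with $E_{10},\dots,E_r$ and a general member of a family $M$ of class $\beta-Q_9$ attached.

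Since $k(M)=k(\beta)$, the family $M$ is unique by induction. The choice of the attaching point in $M\cap D$ does not matter. Indeed, write $M=U_1+U_2$ with both terms free, and glue any branch of $U_1$ over $D$ to any branch of $U_2$ at a general point of $D$. Evaluation is smooth at the node. So the two branches lie in one component of the preimage of $D$ in the universal curve, and this preimage has only one component dominating $M$. Therefore $G$, and with it $W$, is determined by $\beta$.

\medskip

Finally, specialize the blowing-up at geometric generic points to $S$. A component of the locus of rational curves in $|\beta|$ has dimension at least $k-1$, and its limit consists of unions of rational curves. By (F1), the limit is the unique family on $S$, and the dimension is $k-1$. The relative space of morphisms is smooth at a free curve, so there is at most one component. By constructibility, the same holds for general points. This proves the statement on $\Mor_\beta(\PP^1,X_r)^{\rm bir}$.

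Every component of $\Mor_\beta(\PP^1,X_r)$ has dimension at least $k+2$. By the same specialization, the $n$-fold covers of curves of anticanonical degree $k/n\ge3$ have dimension $k/n+2n$. This is less than $k+2$ for $n\ge2$, which gives the last statement. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} D. Abramovich and A. Bertram, {\em The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. 276 (2001), 83--88.

\bibitem{BL} A. Bruno and M. Lelli-Chiesa, {\em Irreducibility of Severi varieties on K3 surfaces}, arXiv:2112.09398.

\bibitem{CH} L. Caporaso and J. Harris, {\em Counting plane curves of any genus}, Invent. Math. 131 (1998), 345--392.

\bibitem{DT} R. Das and P. Tosteson, {\em Homology of spaces of curves on blowups}, arXiv:2405.12968.

\bibitem{dF} T. de Fernex, {\em Negative curves on very general blow-ups of $\PP^2$}, in: Projective varieties with unexpected properties, de Gruyter, 2005.

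\bibitem{DL} J. Denef and F. Loeser, {\em Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999), 201--232.

\bibitem{GHS} T. Graber, J. Harris and J. Starr, {\em Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem{GrHS} F. Greer, J. Helfer and J. Sheridan, {\em Severi curves of rational elliptic surfaces}, arXiv:2306.03200.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, {\em Geometry of families of nodal curves on the blown-up projective plane}, arXiv:alg-geom/9601020.

\bibitem{Ha} J. Harris, {\em On the Severi problem}, Invent. Math. 84 (1986), 445--461.

\bibitem{HM} J. Harris and I. Morrison, {\em Moduli of curves}, Springer, 1998.

\bibitem{KLO} B. Kim, Y. Lee and K. Oh, {\em Rational curves on blowing-ups of projective spaces}, arXiv:math/0612607.

\bibitem{Ko} J. Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

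\bibitem{Na} M. Nagata, {\em On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A 33 (1960), 271--293.

\bibitem{Pa} R. Pandharipande, {\em Counting elliptic plane curves with fixed $j$-invariant}, Proc. Amer. Math. Soc. 125 (1997), 3471--3479.

\bibitem{Ran} Z. Ran, {\em Incident rational curves}, arXiv:2006.14589.

\bibitem{Te} D. Testa, {\em The irreducibility of the spaces of rational curves on del Pezzo surfaces}, arXiv:math/0609355. The case of degree at least two appeared in J. Algebraic Geom. 18 (2009), 37--61.

\end{thebibliography}

\end{document}
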